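\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\expect}[2]{\mathbb{E}_{#1} \left\{ {#2} \right\}}
\newcommand{\mydet}[1]{\det\left[ {#1} \right]}
\newcommand{\mydel}[1]{\delta_{\{ #1 \}}}
\newcommand{\AND}{\quad \text{and} \quad}

\title{Short proofs of two multivariate convolution theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of Marcus's local and global convolution theorems for
determinantal polynomials. Each consists of a Cauchy--Binet expansion followed
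by a count, of subsets in the local case and of rearrangements of a word in the
global case. The local proof applies to every minor-orthogonal ensemble. We also
show that the global theorem fails for some minor-orthogonal ensembles, but holds
for the standard representation of the symmetric group.
\end{abstract}

\section{Introduction}\label{sec:intro}

The aim of this note is to simplify the proofs of the two ``master'' convolution
theorems of Marcus \cite{marcus}. Both theorems compute the expected determinant
of a $d \times d$ matrix built from a random signed permutation. In the
\emph{local} theorem the permutation acts on an inner dimension, which is summed
out in a matrix product. In the \emph{global} theorem it acts on the dimension
$d$ itself. Together they yield the finite free convolutions of \cite{mss}, along
with rectangular and multivariate extensions.

We need some notation for the statements. Write $\MM_{m,n}$ for the
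$m \times n$ matrices.\footnote{Entries lie in a commutative ring containing
$\mathbb{Q}$, for instance a polynomial ring. For signed permutations this costs
no generality: once multiplied by the order of the group, each theorem is an
identity between integer polynomials in the entries, and so holds over every
commutative ring.}
For $\alpha \in \N^n$, put $x^\alpha = \prod_i x_i^{\alpha_i}$ and
$\alpha! = \prod_i \alpha_i!$. If $p = \sum_\alpha p_\alpha x^\alpha$ and
$q = \sum_\alpha q_\alpha x^\alpha$ are homogeneous of degree $d$, set
\[
p \star q = \sum_\alpha \frac{\alpha!}{d!}\, p_\alpha q_\alpha x^\alpha .
\]
Let $L_m^{x,y}$ be the linear operator that treats all variables other than
$x,y$ as constants and multiplies $x^i y^j$ by
\begin{equation}\label{eq:lambda}
\lambda_m(i,j) = \frac{(m-i)!\,(m-j)!}{m!\,(m-i-j)!}
= \binom{m-i}{j} \bigg/ \binom{m}{j}
\end{equation}
when $i + j \leq m$, and by $\lambda_m(i,j) = 0$ otherwise.

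\begin{theorem}[Local]\label{thm:local}
Let $A_1, A_2 \in \MM_{d,m}$, $B_1, B_2 \in \MM_{m,d}$ and $U \in \MM_{d,d}$ be
free of the variables $x,y$. Let $R \in \MM_{m,m}$ be a uniformly random signed
permutation matrix or, more generally, any minor-orthogonal random matrix
(see Section~\ref{sec:mo}). Then
\[
\expect{R}{\mydet{U + (xA_1 + yA_2R)(B_1 + R^TB_2)}}
= L_m^{x,y}\left\{ \mydet{U + xA_1B_1 + yA_2B_2} \right\}.
\]
\end{theorem}

\begin{theorem}[Global]\label{thm:global}
Given $A_1, \dots, A_n, B_1, \dots, B_n \in \MM_{d,d}$, put
$p = \mydet{\sum_i x_iA_i}$ and $q = \mydet{\sum_i x_iB_i}$. For a uniformly
random signed permutation matrix $Q \in \MM_{d,d}$,
\[
\expect{Q}{\mydet{\sum_i x_i A_i Q B_i Q^T}} = p \star q .
\]
\end{theorem}

Here $U$, $A_i$ and $B_i$ are fixed. The case of random matrices independent of
$R$ or $Q$ follows by conditioning.

The only earlier proofs of these statements that we know are the ones in
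\cite{marcus}. There, Theorem~\ref{thm:local} is obtained by multiplying out the
product and averaging the two cross terms, with the signs of the minors tracked
throughout. The result is rewritten as a differential operator, which is
identified with $L_m^{x,y}$ by evaluating an alternating binomial sum. We keep
the product intact. The only signs that survive the averaging are then squared,
and the numerator $\binom{m-i}{j}$ in \eqref{eq:lambda} appears as a number of
subsets, so there is no sum to evaluate.

Theorem~\ref{thm:global} is obtained in \cite{marcus} by passing to mixed
discriminants, reducing to matrix units, and computing a signed moment of the
entries of $Q$. We work with $p$ and $q$ directly. Each of their coefficients is
a sum of $d!/\alpha!$ determinants. The random signs in $Q$ multiply these
determinants term by term, and the random permutation replaces those of $q$ by
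their mean. Neither mixed discriminants nor signs of permutations are needed.

The basic technique is not new. Expanding in minors and averaging over signed
permutations is the method of Marcus \cite{dui} and of Marcus, Spielman and
Srivastava \cite{mss}; Hall, Puder and Sawin \cite{hps} treat other groups, and
Campbell and Yin \cite{cy} derive the univariate convolutions by Weingarten
calculus. In particular, Lemma~\ref{lem:gram} is modeled on the formula in
\cite{mss} for the expected minors of $RBR^*$. The use of random signs to remove
cross terms from determinants goes back at least to Godsil and Gutman \cite{gg}.
Means of principal minors play a role in \cite{alr} similar to that of the means
in Section~\ref{sec:global}.

We begin with two standard determinant expansions (Section~\ref{sec:tools}) and
with minor-orthogonality (Section~\ref{sec:mo}). Theorem~\ref{thm:local} is
proved in Section~\ref{sec:local}, and Theorem~\ref{thm:global} in
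Section~\ref{sec:global}. The last two sections are not needed for these proofs.
Section~\ref{sec:gsvd} recovers the main application in \cite{marcus}, and
Section~\ref{sec:open} answers a question raised there about other ensembles.

\section{The tools}\label{sec:tools}

\subsection{General}

Throughout, $[n] = \{1, \dots, n\}$, the standard basis vectors are
$e_1, e_2, \dots$, and $\mydel{\cdot}$ is the indicator of a statement. A
uniformly random signed permutation matrix is a product $EP$ of independent
factors, where $P$ is a uniformly random permutation matrix and $E$ is diagonal
with independent uniform signs $\chi_r \in \{\pm 1\}$ on its diagonal.

\subsection{Matrices}

For $|S| = |T|$, let $[X]_{S,T}$ be the minor of $X$ with rows $S$ and columns
$T$. The empty minor is $1$. We use the Cauchy--Binet formula \cite{horn}
\begin{equation}\label{eq:cb}
[XY]_{S,T} = \sum_{|W| = |S|} [X]_{S,W}\,[Y]_{W,T},
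\end{equation}
and the expansion of the determinant of a sum \cite{sums}
\begin{equation}\label{eq:sum}
\mydet{U + Y} = \sum_{|S| = |T|} \pm\, [U]_{\overline{S},\overline{T}}\,[Y]_{S,T},
\end{equation}
where bars denote complements and the sign depends only on $S$ and $T$.

Take $Y = AXB$ in \eqref{eq:sum} and apply \eqref{eq:cb} twice. This gives
\begin{equation}\label{eq:linear}
\mydet{U + AXB} = \sum_{|S| = |T|} c_{S,T}\,[X]_{S,T}
\qquad \text{for all } X,
\end{equation}
with coefficients $c_{S,T}$ that are polynomials in the entries of $U$, $A$ and
$B$ alone. Their values will not matter.

\section{Minor-orthogonality}\label{sec:mo}

Following \cite{marcus,mss}, call a random matrix $R \in \MM_{m,m}$
\emph{minor-orthogonal} if any two of its minors, of equal or unequal sizes,
satisfy
\[
\expect{R}{[R]_{S,T}\,[R]_{S',T'}}
= \mydel{S = S'}\,\mydel{T = T'} \bigg/ \binom{m}{|S|}.
\]
The next lemma appears in both papers. We prove it to keep this note
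self-contained.

\begin{lemma}\label{lem:sps}
A uniformly random signed permutation matrix $R$ is minor-orthogonal.
\end{lemma}
\begin{proof}
If $(S,T) \neq (S',T')$, some row or column of $R$ is used by exactly one of the
two minors. Negating it preserves the distribution of $R$ and negates the
product, so the expectation is $0$. Next, the nonzero entries in the rows $S$
occupy a uniformly random set of $|S|$ columns, and $[R]_{S,T}^2$ is the
indicator that this set is $T$.
\end{proof}

\section{The local theorem}\label{sec:local}

In Theorem~\ref{thm:local}, all of the randomness can be gathered into the matrix
$GG^T$, where
\[
G = \begin{bmatrix} I \\ R \end{bmatrix} \in \MM_{2m,m}.
\]
For $S \subseteq [2m]$, let $S_1, S_2 \subseteq [m]$ be the sets of rows that $S$
selects from $I$ and from $R$, respectively.

\begin{lemma}\label{lem:gram}
If $R$ is minor-orthogonal, then
$\expect{R}{[GG^T]_{S,T}} = \mydel{S = T}\, \lambda_m(|S_1|, |S_2|)$.
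\end{lemma}
\begin{proof}
Put $i = |S_1|$ and $j = |S_2|$. By \eqref{eq:cb},
$[GG^T]_{S,T} = \sum_W [G]_{S,W}[G]_{T,W}$, where $W \subseteq [m]$ has size
$i + j$. Expanding along the rows that come from $I$ gives
\[
[G]_{S,W} =
\begin{cases}
\pm [R]_{S_2,\, W \setminus S_1} & \text{if } S_1 \subseteq W, \\
0 & \text{otherwise,}
\end{cases}
\]
with a sign that does not depend on $R$. So the term indexed by $W$ has mean zero
unless $W$ contains $S_1$ and $T_1$, $S_2 = T_2$, and
$W \setminus S_1 = W \setminus T_1$. These conditions force $S = T$. When $S = T$,
there are $\binom{m-i}{j}$ sets $W \supseteq S_1$, and each contributes
$1/\binom{m}{j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Set
\[
A = \begin{bmatrix} A_1 & A_2 \end{bmatrix}, \quad
B = \begin{bmatrix} B_1 \\ B_2 \end{bmatrix}
\AND
D = \begin{bmatrix} xI & 0 \\ 0 & yI \end{bmatrix}.
\]
Applying \eqref{eq:linear} to $DX$, we have for all $X \in \MM_{2m,2m}$
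\[
F(X) := \mydet{U + ADXB} = \sum_{S,T} c_{S,T}\, x^{|S_1|} y^{|S_2|}\, [X]_{S,T},
\]
where the $c_{S,T}$ are free of $x,y$ and $R$. Since $[I]_{S,T} = \mydel{S = T}$,
Lemma~\ref{lem:gram} gives
\[
\expect{R}{F(GG^T)}
= \sum_S c_{S,S}\, \lambda_m(|S_1|,|S_2|)\, x^{|S_1|} y^{|S_2|}
= L_m^{x,y}\{F(I)\}.
\]
This is the theorem, because $ADG = xA_1 + yA_2R$, $\;G^TB = B_1 + R^TB_2$, and
$ADB = xA_1B_1 + yA_2B_2$.
\end{proof}

\section{The global theorem}\label{sec:global}

We turn to Theorem~\ref{thm:global}, for which the only tool is \eqref{eq:cb}.
A \emph{word} is a map $w : [d] \to [n]$. Its \emph{content}
$\alpha(w) \in \N^n$ lists the number of times each letter occurs, so there are
$d!/\alpha!$ words of content $\alpha$. Let
\begin{itemize}
\item $a_w$ be the determinant whose $r$th column is the $r$th column of
$A_{w(r)}$, for each $r$, and
\item $b_w$ be the determinant whose $r$th row is the $r$th row of $B_{w(r)}$,
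for each $r$.
\end{itemize}
As the determinant is linear in each column and in each row,
\begin{equation}\label{eq:coeff}
p_\alpha = \sum_{\alpha(w) = \alpha} a_w
\AND
q_\alpha = \sum_{\alpha(w) = \alpha} b_w .
\end{equation}

\begin{lemma}\label{lem:signs}
If $E$ is diagonal with independent uniform signs $\chi_1, \dots, \chi_d$, then
\[
\expect{E}{\mydet{\sum_i x_i A_i E B_i E}} = \sum_w a_w b_w\, x^{\alpha(w)} .
\]
\end{lemma}
\begin{proof}
Order the pairs $(r,i) \in [d] \times [n]$ lexicographically. Let column $(r,i)$
of $A \in \MM_{d,dn}$ be the $r$th column of $A_i$, and let row $(r,i)$ of
$B \in \MM_{dn,d}$ be the $r$th row of $B_i$. Then $\sum_i x_iA_iEB_iE = ADBE$,
where $D$ is diagonal with entries $\chi_r x_i$. By \eqref{eq:cb}, its determinant
is
\[
\chi_1 \cdots \chi_d \sum_{|S| = d} [A]_{[d],S}\,[B]_{S,[d]}
\prod_{(r,i) \in S} \chi_r x_i .
\]
If some $r$ occurs in no pair $(r,i) \in S$, the term indexed by $S$ is odd in
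$\chi_r$ and has mean zero. Otherwise, since $|S| = d$, we have
$S = \{(r, w(r)) : r \in [d]\}$ for a word $w$, and the term is
$a_w b_w x^{\alpha(w)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Write $Q = EP$, where $Pe_r = e_{\pi(r)}$, so that $QB_iQ^T = E(PB_iP^T)E$.
Replacing every $B_i$ by $PB_iP^T$ relabels row and column $r$ as $\pi(r)$. A
simultaneous relabeling of rows and columns preserves determinants, so $b_w$ is
replaced by $b_{w \circ \pi}$. Lemma~\ref{lem:signs} therefore gives
\[
\expect{Q}{\mydet{\sum_i x_iA_iQB_iQ^T}}
= \sum_w a_w\, \expect{\pi}{b_{w \circ \pi}}\, x^{\alpha(w)} .
\]
If $w$ has content $\alpha$, then $w \circ \pi$ is uniform among the $d!/\alpha!$
words of that content. By \eqref{eq:coeff}, the mean of $b_{w \circ \pi}$ is
$q_\alpha\, \alpha!/d!$, and so the coefficient of $x^\alpha$ is
$p_\alpha q_\alpha\, \alpha!/d!$.
\end{proof}

The mixed discriminant form of the theorem in \cite{marcus} is the coefficient of
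$x_1 \cdots x_d$ in the case $n = d$.

\section{An application to generalized singular values}\label{sec:gsvd}

The applications in \cite{marcus} rest on the statements of the two theorems, so
they carry over unchanged. We include the principal one, following the deduction
given there.

For a matrix $M$ with row blocks $M_1 \in \MM_{n_1,m}$ and $M_2 \in \MM_{n_2,m}$,
write
\[
p_M(x,y,z) = \mydet{xI + yM_1^TM_1 + zM_2^TM_2}
= \sum_{j,k} c_{j,k}(M)\, x^{m-j-k} y^j z^k .
\]
For reasons of rank and degree, $c_{j,k}(M) = 0$ unless $j \leq n_1$,
$k \leq n_2$ and $j + k \leq m$. In that range, put
$\hat c_{j,k}(M) = (m-j-k)!\,(n_1-j)!\,(n_2-k)!\; c_{j,k}(M)$.

\begin{corollary}[Marcus]
Let $M$ and $N$ have the block structure above, and let $W$ have blocks
$W_i = M_i + R_iN_iQ$, where $R_1, R_2, Q$ are independent uniformly random signed
permutation matrices. For $j,k$ in the stated range,
\[
\expect{R_1,R_2,Q}{\hat c_{j,k}(W)}
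= \frac{1}{m!\,n_1!\,n_2!} \sum_{a + a' = j}\ \sum_{b + b' = k}
\hat c_{a,b}(M)\, \hat c_{a',b'}(N).
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:local} to $R_1^T$ and to $R_2^T$. It shows that the mean of
$p_W(x,y,z)$ is $L_{n_1}^{s,t} L_{n_2}^{u,v}\{f\}$ evaluated at $s = t = y$ and
$u = v = z$, where
\[
f = \expect{Q}{\mydet{xI + sM_1^TM_1 + uM_2^TM_2 + Q^T(tN_1^TN_1 + vN_2^TN_2)Q}}.
\]
By Theorem~\ref{thm:global}, $f = p_M(x+t+v, s, u) \star p_N(x+s+u, t, v)$. For
$e + a + b + a' + b' = m$, the coefficient of $x^e s^a u^b t^{a'} v^{b'}$ in $f$ is
therefore $c_{a,b}(M)\,c_{a',b'}(N)$ times
\[
\frac{e!\,a!\,b!\,a'!\,b'!}{m!} \cdot \frac{(m-a-b)!}{e!\,a'!\,b'!} \cdot
\frac{(m-a'-b')!}{e!\,a!\,b!} = \lambda_m(a+b,\, a'+b').
\]
The two operators contribute the further factor
$\lambda_{n_1}(a,a')\,\lambda_{n_2}(b,b')$. Substituting \eqref{eq:lambda} and
summing over $a + a' = j$ and $b + b' = k$ gives the formula.
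\end{proof}

\section{An open problem of Marcus}\label{sec:open}

In the open problems of \cite{marcus}, Marcus suggests that
Theorem~\ref{thm:global} might hold for all minor-orthogonal ensembles, and singles
out the standard representation of $S_{d+1}$ as a case left unsettled. The proofs
above suggest where to look for a counterexample. Lemma~\ref{lem:sps} needs the
permutation to move each \emph{set} to a uniformly random set, whereas
Section~\ref{sec:global} needs it to rearrange each \emph{word} uniformly.

\begin{example}
Let $Q = EP \in \MM_{3,3}$, where $P$ is now uniform among the three cyclic
shifts. Negating a row or column preserves the distribution of $Q$, and a random
shift of a subset of $[3]$ is uniform among the subsets of its size. So $Q$ is
minor-orthogonal, by the proof of Lemma~\ref{lem:sps}. Take
$A_i = B_i = e_ie_i^T$ for $i = 1,2,3$. Then $\mydet{\sum_i x_iA_iQB_iQ^T}$ equals
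$x_1x_2x_3$ if $P = I$ and $0$ otherwise, so its mean is $x_1x_2x_3/3$. However,
$p \star q = x_1x_2x_3/6$.
\end{example}

The general suggestion is thus false, but the special case is true. Let
$\one \in \R^{d+1}$ be the all-ones vector, and let the columns of
$H \in \MM_{d+1,d}$ be an orthonormal basis of $\one^\perp$.

\begin{theorem}
Over $\R$ or $\mathbb{C}$, Theorem~\ref{thm:global} also holds for $Q = H^TPH$,
where $P \in \MM_{d+1,d+1}$ is a uniformly random permutation matrix.
\end{theorem}
\begin{proof}
The determinant in Theorem~\ref{thm:global} is $\mydet{Q}$ times a homogeneous
polynomial of degree $d$ in the entries of $Q$. It is therefore enough to check
that this ensemble and the signed permutations both satisfy
\begin{equation}\label{eq:moment}
\expect{Q}{\mydet{Q} \prod_{r=1}^d u_r^TQv_r}
= \frac{\mydet{u_1 \cdots u_d}\, \mydet{v_1 \cdots v_d}}{d!}
\qquad (u_r, v_r \in \R^d).
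\end{equation}

For signed permutations, this is the moment computed in \cite{marcus}. By
multilinearity, take the $u_r$ and $v_r$ to be standard basis vectors. If either
list has a repetition, the product omits a row or column of $Q$, and negating it
shows that the mean is $0$. Otherwise only the permutation sending each $v_r$ to
$u_r$ contributes. It has probability $1/d!$, and it contributes
$\mydet{u_1 \cdots u_d}\,\mydet{v_1 \cdots v_d}$ for every choice of signs.

Similarly, for $u_r, v_r \in \R^{d+1}$,
\begin{equation}\label{eq:perm}
\expect{P}{\mydet{P} \prod_{r=1}^d u_r^TPv_r}
= \frac{\mydet{u_1 \cdots u_d\ \one}\, \mydet{v_1 \cdots v_d\ \one}}{(d+1)!}.
\end{equation}
Again take standard basis vectors. If either list has a repetition, the product
omits two rows or two columns of $P$, and swapping them shows that the mean is
$0$. Otherwise exactly one $P$ contributes. It satisfies
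$P\,[v_1 \cdots v_d\ \one] = [u_1 \cdots u_d\ \one]$, and both bracketed matrices
have determinant $\pm 1$, which gives \eqref{eq:perm}.

Finally, for $u_r, v_r \in \R^d$, apply \eqref{eq:perm} to the vectors $Hu_r$ and
$Hv_r$. We have $\mydet{H^TPH} = \mydet{P}$, because $P$ fixes $\one$ and preserves
$\one^\perp$. Also
$\mydet{Hu_1 \cdots Hu_d\ \one} = \mydet{H\ \one}\,\mydet{u_1 \cdots u_d}$, and
$\mydet{H\ \one}^2 = d+1$. Hence \eqref{eq:moment} holds for $Q = H^TPH$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{alr}
O.~Arizmendi, F.~Lehner and A.~Rosenmann,
\emph{On matrices in finite free position}, arXiv:2309.14343.

\bibitem{cy}
J.~Campbell and Z.~Yin,
\emph{Finite free convolutions via Weingarten calculus}, arXiv:1907.01009.

\bibitem{gg}
C.~D.~Godsil and I.~Gutman,
\emph{On the matching polynomial of a graph},
in Algebraic Methods in Graph Theory, North-Holland, 1981.

\bibitem{hps}
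C.~Hall, D.~Puder and W.~F.~Sawin,
\emph{Ramanujan coverings of graphs}, Adv. Math. 323 (2018), 367--410.

\bibitem{horn}
R.~A.~Horn and C.~R.~Johnson,
\emph{Matrix Analysis}, 2nd ed., Cambridge University Press, 2013.

\bibitem{dui}
A.~W.~Marcus,
\emph{Discrete unitary invariance}, arXiv:1607.06679.

\bibitem{marcus}
A.~W.~Marcus,
\emph{A class of multivariate polynomial convolutions (and applications)},
arXiv:2010.08996.

\bibitem{mss}
A.~W.~Marcus, D.~A.~Spielman and N.~Srivastava,
\emph{Finite free convolutions of polynomials},
Probab. Theory Related Fields 182 (2022), 807--848.

\bibitem{sums}
M.~Marcus,
\emph{Determinants of sums}, College Math. J. 21 (1990), 130--135.

\end{thebibliography}

\end{document}
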